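\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\slk}{\mathfrak{sl}}
\newcommand{\sk}{\mathfrak{s}}
\newcommand{\zk}{\mathfrak{z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\extg}{\Wedge \g}
\newcommand{\extgg}{(\Wedge \g)^\g}

\begin{document}

\title[Super Poisson brackets of invariant forms]{A direct approach to
  super Poisson brackets of invariant forms, cyclic cochains and
  $2k$-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


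\begin{abstract}
Pinczon and Ushirobira proved that the invariant skew forms on a
semisimple Lie algebra commute for the super Poisson bracket. We deduce
this in a few lines from the Jacobi identity and the non degeneracy of
the Killing form, without cohomology or representation theory.
\end{abstract}

\maketitle

\section{Introduction}

The super Poisson bracket turns many questions on quadratic Lie algebras
into computations in a Grassmann algebra. This point of view was
developed by G.~Pinczon and R.~Ushirobira in \cite{PU}. Among the many
results of that paper, one is set apart in its introduction and
underlies its last two sections: on a semisimple Lie algebra, invariant
forms commute. We regard it as the main theorem of \cite{PU}, and our
purpose is to give it a simpler proof.

The notation is the following. Unless otherwise stated, $\g$ is a finite
dimensional complex semisimple Lie algebra, $K$ is its Killing form, and
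$B$ is an {\em arbitrary} non degenerate invariant symmetric bilinear
form on $\g$. We write $\extg$ for the algebra of skew multilinear forms
on $\g$, $\theta$ for the natural action of $\g$ on it, $\extgg$ for the
invariants, and $\{.,.\}$ for the super Poisson bracket attached to $B$.
The statement to be proved is \cite[Proposition 8.2.1]{PU}:

\medskip
\centerline{{\em The super Poisson bracket vanishes identically on
    $\extgg$.} (\ref{main})}
\medskip

We know of three earlier approaches:

\begin{enumerate}

\item The proof in \cite{PU} takes place in the Chevalley complex
  $(\extg,\partial)$. Invariants are cocycles by a formula of Koszul
  \cite{Koszul}. Cartan's homotopy formula and $\g=[\g,\g]$ then show
  that the contractions of an invariant are coboundaries. Weyl's
  complete reducibility theorem allows an equivariant choice of
  primitives, so that the bracket is the coboundary of an invariant,
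  hence zero. (In place of Weyl's theorem, one can use the boundary
  operator and the formula for the Laplacian, as in \cite[Lemma
  2.2]{DPP}.)

\item As observed in \cite[Remark 8.2.5]{PU}, one can appeal to
  Kostant's description of the invariants of the Clifford algebra
  \cite{Kostant}.

\item For $\g$ simple, the vanishing for forms obtained by transgression
  from invariant polynomials is found, in other terms, in the work of de
  Azc\'arraga and P\'erez Bueno \cite{AP1,AP2} and of De Concini, Papi
  and Procesi \cite{DPP}. To reach all invariants in this way, one needs
  the theorem that such forms generate $\extgg$.

\end{enumerate}

None of these tools is used in our proof. The differential $\partial$
does not occur in it, so there are no primitives to construct and no
equivariance to check. The only theorem of Lie theory that we quote for
it is Cartan's criterion: {\em the Killing form of a complex semisimple
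  Lie algebra is non degenerate} \cite[5.1]{Humphreys}.

Section \ref{Section2} gives the definitions, and two standard rules for
sums over an orthonormal basis, with their proofs (\ref{rules}).

Section \ref{Section3} contains the argument. When $B=K$, it amounts to
this: the bracket of two invariants is, up to a factor, the trace of the
product of a skew matrix and a symmetric one. For any $B$, the same lines
give a closed formula for the bracket of an invariant with an arbitrary
form (\ref{main}). We indicate its relation to \cite{PU,AP2,DPP} in
(\ref{credit}), and note that it carries over to other fields
(\ref{fields}) and to reductive Lie algebras (\ref{reductive}).

In Section \ref{Section4}, which is not needed for the proof, we recover
the consequences drawn in \cite{PU} for the Gerstenhaber bracket and for
$2k$-Lie algebras (\ref{cyclic}, \ref{cohomology}).

\section{Contractions, orthonormal bases and the Killing
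  form}\label{Section2}

Everything in this Section is classical.

\subsection{}

Fix a basis $\{X_1,\dots,X_n\}$ of $\g$ orthonormal for $B$, with dual
basis $\{\omega_1,\dots,\omega_n\}$, and a basis $\{Y_1,\dots,Y_n\}$
orthonormal for $K$. The contractions $\iota_X\Omega=\Omega(X,\dots)$,
$X\in\g$, are anticommuting odd derivations of $\extg$. In the
normalization of \cite{PU}, the {\em super Poisson bracket} is
\[ \{\Omega,\Omega'\} = 2\,(-1)^{w+1}\sum_i \iota_{X_i}\Omega\wedge
\iota_{X_i}\Omega', \qquad \Omega\in\Wedge^w\g,\ \Omega'\in\extg. \]

For $X\in\g$, $\theta_X$ is the even derivation of $\extg$ such that
$(\theta_X\omega)(Y)=\omega([Y,X])$ for $\omega\in\g^*$. Thus
\begin{equation}\label{theta}
\theta_X=\sum_r \omega_r\wedge\iota_{[X_r,X]},
\end{equation}
both sides being derivations that agree on $\g^*$. A form $I$ is {\em
  invariant} if $\theta_X I=0$ for all $X$. Its homogeneous components
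are then invariant too.

\subsection{}

The first rule below expresses the invariance of $B$ and $K$. The second
comes from the fact that the Casimir operator of $K$ is the identity on
$\g$.

\begin{lem}\label{rules}
Let $f$ be a bilinear map from $\g\times\g$ to a vector space. Then:
\begin{enumerate}
\item[(a)] $\sum_i f([Z,X_i],X_i)=\sum_i f(X_i,[X_i,Z])$ for all
  $Z\in\g$, and the same holds for the basis $\{Y_j\}$.

\item[(b)] $\sum_{i,j} f([X_i,Y_j],[X_i,Y_j])=-\sum_i f(X_i,X_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix of $\ad(Z)$ in either basis is skew, which gives (a). Let
$C=\sum_j\ad(Y_j)^2$. Applying (a) with $Z=Y_j$ turns the left hand side
of (b) into $-\sum_i f(X_i,CX_i)$. Finally $C=\Id$, because for all $U$,
$V\in\g$,
\[ K(CU,V)=\sum_j K(Y_j,[[Y_j,U],V])=\Tr(\ad(V)\ad(U))=K(U,V). \qedhere \]
\end{proof}

\section{Super Poisson brackets of invariant forms}\label{Section3}

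\subsection{}

Given $I\in\Wedge^w\g$, set
\[ I_{ij}:=\iota_{Y_j}\iota_{X_i}I=I(X_i,Y_j,\dots). \]
This is a form of degree $w-2$ (zero if $w<2$).

\begin{prop}\label{main}
Let $I\in\extgg$. Then for all $\Omega\in\extg$,
\begin{equation}\label{formula}
\{I,\Omega\}=\sum_{i,j} I_{ij}\wedge\theta_{[X_i,Y_j]}\Omega .
\end{equation}
In particular, $\{I,I'\}=0$ for all $I'\in\extgg$.
\end{prop}

\begin{proof}
We may take $I$ homogeneous, of degree $w$. By Lemma \ref{rules}(b),
\[ \{I,\Omega\}=2\,(-1)^w S, \qquad\text{where}\quad
S=\sum_{i,j}\iota_{[X_i,Y_j]}I\wedge\iota_{[X_i,Y_j]}\Omega . \]
Apply $\iota_X$ to the equation $\theta_Y I=0$, written as in
(\ref{theta}). Since $\sum_r\omega_r(X)X_r=X$, we get
\[ \iota_{[X,Y]}I=\sum_r\omega_r\wedge\iota_X\iota_{[X_r,Y]}I,
\qquad \forall\ X,Y\in\g. \]
Substitute this in $S$, and use Lemma \ref{rules}(a), with $Z=X_r$, in
the sum over $j$:
\[ S=\sum_{r,i,j}\omega_r\wedge\iota_{X_i}\iota_{Y_j}I\wedge
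\iota_{[X_i,[Y_j,X_r]]}\Omega . \]
The definition of $S$ is symmetric in the two bases, so the same step
with $X_i$ and $Y_j$ exchanged gives
\[ S=\sum_{r,i,j}\omega_r\wedge\iota_{Y_j}\iota_{X_i}I\wedge
\iota_{[Y_j,[X_i,X_r]]}\Omega . \]
Add these two lines. As $\iota_{X_i}\iota_{Y_j}I=-I_{ij}$, the Jacobi
identity and (\ref{theta}) yield
\[ 2S=\sum_{r,i,j}\omega_r\wedge I_{ij}\wedge
\iota_{[X_r,[X_i,Y_j]]}\Omega
=(-1)^w\sum_{i,j}I_{ij}\wedge\theta_{[X_i,Y_j]}\Omega . \qedhere \]
\end{proof}

\subsection{}

The theorem is now proved. We add some comments on formula
(\ref{formula}).

\begin{ex}\label{koszul}
Let $I_0(X,Y,Z)=B([X,Y],Z)$. The odd derivation $-\frac12\{I_0,.\}$
sends $\omega_i$ to $-\omega_i([.,.])$, so it is the Chevalley
differential $\partial$. Since $(I_0)_{ij}=B([X_i,Y_j],.)$, formula
(\ref{formula}) and Lemma \ref{rules}(b) give
\[ \partial=\frac12\sum_i\omega_i\wedge\theta_{X_i}. \]
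Thus Koszul's formula, an ingredient of the proof in \cite{PU}, appears
here as the special case $I=I_0$.
\end{ex}

\begin{rem}\label{credit}
Expanding $[X_i,Y_j]$ in the basis $\{X_r\}$, one can write
(\ref{formula}) as
\[ -\frac12\{I,.\}=\frac12\sum_r\beta_r\wedge\theta_{X_r},
\qquad \beta_r=\sum_j I(Y_j,[Y_j,X_r],\dots). \]
The existence of an expression of this shape, for $I$ odd, is due to
Pinczon and Ushirobira \cite[Proposition 9.2.2]{PU}, who derive it from
the equivariant primitives mentioned in the Introduction. When $B=K$,
the $\beta_r$ are, up to a constant, the primitives obtained from the
Laplacian in \cite[Lemma 2.2]{DPP}. The idea of moving a structure
constant from one form to the other, in order to use the invariance of
the second, appears in \cite{AP2}. There the structure constant is
supplied by the transgression formula. In the proof above, it is
supplied by contracting the equation $\theta_YI=0$, which is possible
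for every invariant.
\end{rem}

\begin{rem}\label{fields}
Semisimplicity was used only through the non degeneracy of $K$. So
Proposition \ref{main} holds, with the same proof, for any finite
dimensional Lie algebra with non degenerate Killing form over a field of
characteristic other than $2$ (extend the scalars to obtain orthonormal
bases). This covers $\slk(m)$ in characteristic $p\nmid 2m$, where
Weyl's theorem is not available.
\end{rem}

\begin{ex}\label{reductive}
Let $(\g,B)$ be a complex reductive quadratic Lie algebra. It is the
orthogonal sum of its center $\zk$ and of $\sk=[\g,\g]$. Choose
$\{X_i\}$ adapted to this sum, and let $\{Y_j\}$ be a $K$-orthonormal
basis of $\sk$ only. Then Lemma \ref{rules}(a) is unchanged, and $C$ is
the projection onto $\sk$. Hence the right hand side of (\ref{formula})
is the part of $\{I,\Omega\}$ coming from the $X_i\in\sk$. For
invariants $I$ and $I'$, with $I$ of degree $w$, there remains
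\[ \{I,I'\}=2\,(-1)^{w+1}\sum_{X_i\in\zk}\iota_{X_i}I\wedge
\iota_{X_i}I' . \]
For $\g=\gl(m)$ and $B(X,Y)=\Tr(XY)$, this equals
$\frac2m(-1)^{w+1}\iota_{\mathbf 1}I\wedge\iota_{\mathbf 1}I'$, where
$\mathbf 1$ is the identity matrix. For instance $\{\Tr,\Tr\}=2m$, in
agreement with \cite[Example 8.2.6]{PU}.
\end{ex}

\section{Application to cyclic cochains and $2k$-Lie
  algebras}\label{Section4}

The statements of this Section belong to \cite{PU}. We include short
proofs, so that they rest on Proposition \ref{main} and not on the lemmas
of that paper. Here $\g$ is semisimple again, and $\iota_s$ stands for
$\iota_{X_s}$.

\subsection{}

Let $F=\sum_sF_s\otimes X_s$ and $G=\sum_sG_s\otimes X_s$ be $\g$-valued
skew forms of degrees $p$ and $q$. Their {\em Gerstenhaber bracket} is
\[ [F,G]_a=\sum_{s,t}\left((-1)^{(p-1)(q-1)}\,G_t\wedge\iota_tF_s
-F_t\wedge\iota_tG_s\right)\otimes X_s . \]
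If $p=2k$ and $[F,F]_a=0$, then $F$ is a {\em $2k$-Lie algebra
  structure}. One calls $F$ a {\em cyclic cochain} when the form
$I(Z_1,\dots,Z_{p+1})=B(F(Z_1,\dots,Z_p),Z_{p+1})$ is skew. In that case
\[ F=F_I:=(-1)^p\sum_s\iota_sI\otimes X_s, \]
and $F$ is invariant exactly when $I$ is.

\begin{cor}\label{cyclic}
Any two invariant cyclic cochains have zero Gerstenhaber bracket. In
particular, an invariant cyclic cochain of degree $2k$ is a $2k$-Lie
algebra structure on $\g$.
\end{cor}

\begin{proof}
Let $I\in\Wedge^{p+1}\g$ and $I'\in\Wedge^{q+1}\g$. After reordering the
factors, the coefficient of $X_s$ in $[F_I,F_{I'}]_a$ is
\begin{equation}\label{dictionary}
(-1)^q\sum_t\left(\iota_s\iota_tI\wedge\iota_tI'
+(-1)^p\,\iota_tI\wedge\iota_s\iota_tI'\right)
=\frac{(-1)^{p+q}}{2}\,\iota_s\{I,I'\}.
\end{equation}
By Proposition \ref{main}, it is zero when $I$ and $I'$ are invariant.
\end{proof}

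\subsection{}

The Lie bracket of $\g$ is the cyclic cochain $F_{I_0}$, and the {\em
  cyclic cohomology} $H^*_c(\g)$ is the cohomology of cyclic cochains
for $d=[F_{I_0},.]_a$. To pass from invariants to cohomology classes we
use, as \cite{PU} does, a classical theorem \cite{CE,Koszul}: {\em for
  $\g$ complex semisimple, every cocycle of $(\extg,\partial)$ is
  cohomologous to an invariant form}.

\begin{cor}\label{cohomology}
The graded Lie algebra $H^*_c(\g)$ is Abelian.
\end{cor}

\begin{proof}
By (\ref{dictionary}) and Example \ref{koszul}, one has
$dF_I=-\frac12F_{\{I_0,I\}}=F_{\partial I}$ for every form $I$ of
positive degree. Since $I\mapsto F_I$ is a bijection onto the cyclic
cochains, every class in $H^*_c(\g)$ contains an invariant cochain, and
Corollary \ref{cyclic} applies.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AP1} J.~A. de Azc\'arraga and J.~C. P\'erez Bueno, {\em
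  Higher-order simple Lie algebras}, Comm. Math. Phys. {\bf 184} (1997),
  669--681; arXiv:hep-th/9605213.

\bibitem{AP2} J.~A. de Azc\'arraga and J.~C. P\'erez Bueno, {\em
  Multibracket simple Lie algebras}, XXI International Colloquium on
  Group Theoretical Methods in Physics (Goslar, 1996);
  arXiv:hep-th/9611220.

\bibitem{CE} C. Chevalley and S. Eilenberg, {\em Cohomology theory of
  Lie groups and Lie algebras}, Trans. Amer. Math. Soc. {\bf 63} (1948),
  85--124.

\bibitem{DPP} C. De Concini, P. Papi and C. Procesi, {\em The adjoint
  representation inside the exterior algebra of a simple Lie algebra},
  Adv. Math. {\bf 280} (2015), 21--46; arXiv:1311.4338. Statement
  numbers refer to the arXiv version.

\bibitem{Humphreys} J.~E. Humphreys, {\em Introduction to Lie algebras
  and representation theory}, Graduate Texts in Mathematics 9, Springer,
  1972.

\bibitem{Kostant} B. Kostant, {\em Clifford algebra analogue of the
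  Hopf--Koszul--Samelson theorem, the $\rho$-decomposition
  $C(\g)=\operatorname{End}V_\rho\otimes C(P)$, and the $\g$-module
  structure of $\extg$}, Adv. Math. {\bf 125} (1997), 275--350.

\bibitem{Koszul} J.-L. Koszul, {\em Homologie et cohomologie des
  alg\`ebres de Lie}, Bull. Soc. Math. France {\bf 78} (1950), 65--127.

\bibitem{PU} G. Pinczon and R. Ushirobira, {\em New applications of
  graded Lie algebras to Lie algebras, generalized Lie algebras, and
  cohomology}, J. Lie Theory {\bf 17} (2007), 633--668;
  arXiv:math/0507387. Statement numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
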